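\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{introtheorem}{Theorem}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lp}{\mathsf L^+}
\newcommand{\eps}{\varepsilon}

\title{Collapsibility and Minors of Oriented Matroid Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

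\begin{document}

\begin{abstract}
In a convex neural code, the link of every missing codeword is collapsible.
Kunin, Lienkaemper, and Rosen asked whether this remains true for codes of oriented matroids, or whether a non-collapsible link can certify non-representability.
We show that the answer depends on whether one passes to minors.
In the code of any oriented matroid, every such link is non-evasive, and hence collapsible.
In contrast, we construct a minor of the code of a rank four oriented matroid with a link that is contractible but has no collapsible subdivision.
The construction applies to every uniform oriented matroid with a mutation-free element.

We also show that the dunce hat never occurs as such a link.
Thus the links found below oriented matroids lie strictly between those found below representable oriented matroids and those of good cover codes.
Along the way, we answer a question of Itskov, Kunin, and Rosen on shellable polar complexes.
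\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A neural code $\cC\subseteq 2^{[n]}$ records which groups of neurons fire together.
It is \emph{convex} if it is the intersection pattern of convex open sets in some Euclidean space.
The basic tool for proving that a code is not convex is the topology of its \emph{missing links}.
These are the links, in the simplicial complex generated by $\cC$, of the nonempty faces which are not codewords.
In a convex code, a missing link is the nerve of a cover of a convex set by convex sets, so it is contractible \cite{curto}.
Chen, Frick, and Shiu adapted Wegner's sweeping argument \cite{wegner} to prove that it is even collapsible \cite[Theorem 5.10]{cfs}.
They also showed that contractibility of all missing links characterizes the codes of good covers.

Oriented matroids sit between convex geometry and topology.
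Kunin, Lienkaemper, and Rosen \cite{klr} associate a code $\Lp\cM$ to each oriented matroid $\cM$ and study its minors, in the sense of Jeffs \cite{jeffs}.
When $\cM$ is representable, these minors are convex, so their missing links are collapsible.
For general $\cM$, a theorem of Edelman, Reiner, and Welker \cite{erw} gives only contractibility.
This led to the question in \cite[Section 6.3]{klr}: are the missing links of $\Lp\cM$ always collapsible, and which complexes can occur?
A non-collapsible link would be a new certificate of non-representability.

First, we show that the code $\Lp\cM$ itself never provides such a certificate.

\begin{introtheorem}\label{thm:nonevasive}
For every oriented matroid $\cM$, every missing link of $\Lp\cM$ is non-evasive, and therefore collapsible.
\end{introtheorem}

The proof uses only two of the covector axioms, so it also applies to lopsided sets and to the complexes of oriented matroids of \cite{bck}.
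As a consequence, a code with a shellable polar complex has no strong bitflip local obstructions.
This was left open in \cite[Section 5]{ikr}.

Our main result is that the certificate does exist among the minors.

\begin{introtheorem}\label{thm:main}
There is an oriented matroid $\widehat\cM$ of rank four and a minor of $\Lp\widehat\cM$ with a three-dimensional missing link which is contractible, but has no collapsible subdivision.
\end{introtheorem}

So the theorem of Chen, Frick, and Shiu fails for oriented matroid polytopes.
Together, Theorems \ref{thm:nonevasive} and \ref{thm:main} also show that having collapsible missing links is not preserved by taking minors, although having contractible missing links is \cite[Section 3]{klr}.

The starting point for Theorem \ref{thm:main} is Richter-Gebert's oriented matroid with a mutation-free element \cite{rg}.
Such elements are known to produce set systems without corners \cite{hall,ccmw,km}.
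This already shows that a nerve of pseudo-half-spaces in $\R^3$ need not be $3$-collapsible in Wegner's sense, much as in Tancer's example for good covers \cite{tancer}.
However, that observation only rules out convex realizations in $\R^3$, and by Theorem \ref{thm:nonevasive} the nerve in question is still collapsible.
What is new here is a cover which turns the absence of corners into a failure of ordinary collapsibility.
This rules out convex realizations in every dimension.

Finally, we show that oriented matroids do restrict missing links beyond contractibility.

\begin{introtheorem}\label{thm:dunce}
Every missing link of a minor of an oriented matroid code is either a simplex or the union of two proper contractible subcomplexes.
In particular, no triangulation of the dunce hat occurs.
\end{introtheorem}

The first assertion is an oriented matroid analogue of a splitting property found by Jeffs and Novik for convex covers \cite{jn}.
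Theorems \ref{thm:main} and \ref{thm:dunce} show that the classes of complexes occurring as missing links satisfy
\[
\left\{\begin{matrix}\text{below representable}\\ \text{oriented matroids}\end{matrix}\right\}
\subsetneq
\left\{\begin{matrix}\text{below}\\ \text{oriented matroids}\end{matrix}\right\}
\subsetneq
\left\{\begin{matrix}\text{in good}\\ \text{cover codes}\end{matrix}\right\},
\]
even up to subdivision.
This settles the question of collapsibility.
We do not obtain a full description of the middle class, nor a characterization of the codes below oriented matroids.

Section \ref{sec:background} collects the background we need.
We prove Theorem \ref{thm:nonevasive} in Section \ref{sec:nonevasive}, Theorem \ref{thm:main} in Section \ref{sec:main}, and Theorem \ref{thm:dunce} in Section \ref{sec:dunce}.
Section \ref{sec:questions} lists some remaining problems.

\section{Background}\label{sec:background}

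We review oriented matroids in Section \ref{sec:om}, codes in Section \ref{sec:codes}, and collapsibility in Section \ref{sec:collapse}.
Facts about oriented matroids which are stated without proof can be found in \cite{blswz}.

\subsection{Oriented matroids}\label{sec:om}
For sign vectors $X,Y\in\{+,0,-\}^E$, the \emph{composition} $X\circ Y$ agrees with $X$ where $X$ is nonzero, and with $Y$ elsewhere.
We write $X^+=\{e\mid X_e=+\}$ and $\sep(X,Y)=\{e\mid X_e=-Y_e\neq0\}$.
We say that $Y$ \emph{conforms} to $X$, and write $Y\le X$, if $Y_e\in\{0,X_e\}$ for all $e$.

\begin{defn}
An \emph{oriented matroid} $\cM$ on a finite set $E$ is given by a set $\cL$ of sign vectors, its \emph{covectors}, such that:
\begin{enumerate}
\item[(V1)] $0\in\cL$.
\item[(V2)] $\cL=-\cL$.
\item[(V3)] If $X,Y\in\cL$, then $X\circ Y\in\cL$.
\item[(V4)] If $X,Y\in\cL$ and $e\in\sep(X,Y)$, then some $Z\in\cL$ has $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin\sep(X,Y)$.
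\end{enumerate}
We refer to (V4) as \emph{eliminating} $e$ between $X$ and $Y$.
\end{defn}

The maximal covectors are the \emph{topes}, and the minimal nonzero covectors are the \emph{cocircuits}.
Every covector is the composition of the cocircuits conforming to it.
If an element $g$ is distinguished, we call a covector $X$ \emph{affine} when $X_g=+$.

We use the following properties of a uniform oriented matroid of rank $d+1$.
\begin{enumerate}
\item[(U1)] A nonzero covector has at most $d$ zeros. It has exactly $d$ if and only if it is a cocircuit, and then its zero set determines it up to sign.
\item[(U2)] Replacing any zeros of a nonzero covector by arbitrary signs gives a covector.
\item[(U3)] Exactly two cocircuits conform to a covector with $d-1$ zeros.
\end{enumerate}
A set $S$ of $d+1$ elements is a \emph{mutation} if the cocircuits with zero sets $S\setminus\{e\}$, for $e\in S$, can be signed so that they all conform to one tope.
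Equivalently, $S$ is the set of walls of a simplicial tope \cite{rs}.
An element is \emph{mutation-free} if it belongs to no mutation.

\begin{thm}[Richter-Gebert \cite{rg}]\label{thm:rg}
There is a uniform oriented matroid of rank four on $20$ elements which has a mutation-free element.
\end{thm}

Smaller examples appear in \cite{br,hall}.

We also need lexicographic extensions \cite[Propositions 7.1.4 and 7.2.4]{blswz}.
Given distinct elements $e$ and $g$, define for each cocircuit $Y$
\begin{equation}\label{eq:lex}
\lambda(Y)=\begin{cases} Y_e & \text{if } Y_e\neq0,\\ -Y_g&\text{if } Y_e=0.\end{cases}
\end{equation}
Then $\cM$ has an extension of the same rank by a new element $e'$, whose cocircuits that are nonzero on $e'$ are exactly the vectors $(Y,\lambda(Y))$ with $\lambda(Y)\ne0$.
Forgetting $e'$ maps the covectors of the extension onto those of $\cM$.

\subsection{Combinatorial codes}\label{sec:codes}
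A \emph{code} is a family $\cC$ of subsets of a finite set, and $\Delta(\cC)$ is the simplicial complex it generates.
Sets $U_1,\dots,U_n$ \emph{realize} $\cC$ in a set $P$ if $\cC$ consists of the sets $\{i\mid p\in U_i\}$ for $p\in P$.
If $\sigma\in\Delta(\cC)\setminus\cC$ is nonempty, we call
\[
\link_\sigma\Delta(\cC)=\{\tau\mid \tau\cap\sigma=\varnothing,\ \tau\cup\sigma\in\Delta(\cC)\}
\]
a \emph{missing link} of $\cC$.
In any realization, the sets $U_j$ with $j\notin\sigma$ cover $P\cap\bigcap_{i\in\sigma}U_i$, and the missing link is the nerve of this cover.

The \emph{trunk} of $\sigma$ is the set of codewords containing $\sigma$; the empty family also counts as a trunk.
Trunks $T_1,\dots,T_m$ define a \emph{morphism} $c\mapsto\{i\mid c\in T_i\}$.
A \emph{minor} of $\cC$ is a code obtained by repeatedly passing to trunks and to images of morphisms \cite{jeffs}.

The code of an oriented matroid $\cM$ is $\Lp\cM=\{X^+\mid X\in\cL\}$.
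A \emph{polytope} of $\cM$ is a set of the form $\{X\in\cL\mid\sigma\subseteq X^+\}$, or the empty set.
Polytopes are closed under intersection, so \cite[Proposition 3.1]{klr} gives the following.

\begin{prop}\label{prop:minors}
Every minor of $\Lp\cM$ is realized by polytopes of $\cM$ in a polytope of $\cM$.
Hence each of its missing links is the nerve of a cover of a nonempty polytope by polytopes.
\end{prop}

\subsection{Collapsibility}\label{sec:collapse}
An \emph{elementary collapse} of a simplicial complex removes a nonempty face which is properly contained in exactly one other face, together with that other face.
A complex is \emph{collapsible} if elementary collapses reduce it to a point.
It is \emph{non-evasive} if it is a point, or if it has a vertex whose link and deletion are both non-evasive.
Nonempty simplices are non-evasive, non-evasive complexes are collapsible \cite{kss}, and collapsible complexes are contractible.

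\begin{lem}\label{lem:core}
Let $K$ be a complex of dimension $d\ge1$.
Suppose $\cF$ is a nonempty family of $d$-faces such that every $(d-1)$-face of a member of $\cF$ lies in at least two members of $\cF$.
Then no subdivision of $K$ is collapsible.
\end{lem}

\begin{proof}
In a subdivision, the $d$-simplices lying inside members of $\cF$ form a family with the same property.
So it suffices to treat $K$ itself.
The first member of $\cF$ to be removed in a sequence of collapses must be removed together with one of its $(d-1)$-faces.
But that face still lies in a second member of $\cF$.
\end{proof}

\section{Missing links of oriented matroid codes}\label{sec:nonevasive}

In this section, a \emph{system} is a nonempty set $P\subseteq\{+,0,-\}^E$ satisfying (V3) and (V4).
For $e\in E$ and $s\in\{+,0,-\}$, the set $P_e^s=\{X\in P\mid X_e=s\}$ is again a system if it is nonempty.
We say that $F\subseteq E$ \emph{covers} $P$ if $X^+\cap F\neq\varnothing$ for all $X\in P$.
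The key fact is that the half-spaces in a minimal cover have a common point.

\begin{lem}\label{lem:minimal}
If $F$ covers a system $P$ and no proper subset of $F$ does, then $F\subseteq X^+$ for some $X\in P$.
\end{lem}

\begin{proof}
We induct on $|F|$; the case $|F|=1$ is clear.
By minimality, for each $h\in F$ there is $X^h\in P$ which is positive on $h$ and on no other element of $F$.
Fix $f\in F$, and let $h\in F\setminus\{f\}$.
If $X^h_f=0$, set $Z^h=X^h$.
Otherwise, obtain $Z^h$ by eliminating $f$ between $X^h$ and $X^f$.
In both cases $Z^h\in P_f^0$, and $Z^h$ is positive on no element of $F\setminus\{f,h\}$.

Thus $P_f^0$ is a system which is covered by $F\setminus\{f\}$, but by no proper subset of it.
By induction, some $Z\in P_f^0$ is positive on all of $F\setminus\{f\}$.
Then $Z\circ X^f$ is positive on $F$.
\end{proof}

Write $K(P,F)=\{\tau\subseteq F\mid \tau\subseteq X^+\text{ for some }X\in P\}$.

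\begin{prop}\label{prop:nonevasive}
If $F$ covers a system $P$, then $K(P,F)$ is non-evasive.
\end{prop}

\begin{proof}
We induct on $|F|$.
If $F$ is a minimal cover, then $K(P,F)$ is a nonempty simplex by Lemma \ref{lem:minimal}.
Otherwise, choose $e\in F$ such that $F\setminus\{e\}$ covers $P$.
If $P_e^+$ is empty, then $K(P,F)=K(P,F\setminus\{e\})$.
If not, then $e$ is a vertex of $K(P,F)$ with deletion $K(P,F\setminus\{e\})$ and link $K(P_e^+,F\setminus\{e\})$.
Since $F\setminus\{e\}$ covers both $P$ and $P_e^+$, the induction hypothesis applies in either case.
\end{proof}

\setcounter{introtheorem}{0}
\begin{introtheorem}
For every system $\cL$, and in particular for the covectors of every oriented matroid, all missing links of the code $\{X^+\mid X\in\cL\}$ are non-evasive.
\end{introtheorem}

\begin{proof}
Let $\sigma$ be a face which is not a codeword, and let $P=\{X\in\cL\mid\sigma\subseteq X^+\}$.
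Then $P$ is a system, and it is covered by $E\setminus\sigma$.
The link of $\sigma$ is $K(P,E\setminus\sigma)$, so Proposition \ref{prop:nonevasive} applies.
\end{proof}

We now turn to the question from \cite{ikr}.
Identify a code $\cC\subseteq2^{[n]}$ with a subset of $\{+,-\}^n$.
Its \emph{polar complex} is the subcomplex of the boundary of the cross-polytope generated by the corresponding facets.
A \emph{strong bitflip local obstruction} is a non-collapsible missing link in a code obtained from $\cC$ by reversing some coordinates.

\begin{cor}
A code with a shellable polar complex has no strong bitflip local obstructions.
\end{cor}

\begin{proof}
Reversing coordinates preserves shellability, so it is enough to consider the missing links of the code $\cC$ itself.
A subset of $\{+,-\}^n$ with a shellable polar complex is lopsided, or ample \cite[Section 4]{ccmw}.
Let $\cL$ consist of the sign vectors $X$ such that every way of replacing all zeros of $X$ by signs gives a member of $\cC$.
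Because $\cC$ is lopsided, $\cL$ satisfies (V3) and (V4) \cite{bck}.
Replacing all zeros by $-$ shows that $\{X^+\mid X\in\cL\}=\cC$.
Now apply Theorem \ref{thm:nonevasive}.
\end{proof}

\section{A non-collapsible missing link}\label{sec:main}

Throughout this section, $\cM$ is a uniform oriented matroid of rank $d+1\geq2$ on $E\cup\{g\}$.
We write $\cA\subseteq\{+,0,-\}^E$ for its set of affine covectors, with the coordinate $g$ omitted.
One should picture $\cA$ as the set of faces of a simple arrangement of pseudohyperplanes in $\R^d$.
We first thicken each pseudohyperplane into a slab.
We then cover the space by half-slabs, together with one box for each face of the arrangement.

\subsection{Thickening an arrangement}
Call an element $e\neq g$ of an oriented matroid \emph{free} if, in every affine covector with a zero at $e$, that zero can be replaced by either sign to give a covector.
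By (U2), all elements of $E$ are free in $\cM$.
The next lemma adds a parallel copy of a free element.

\begin{lem}\label{lem:double}
Let $\mathcal N$ be an oriented matroid in which every element other than $g$ is free, and let $e\ne g$.
The affine covectors of the extension \eqref{eq:lex} are obtained from the affine covectors $X$ of $\mathcal N$ by replacing the entry $X_e$ with a pair of entries on $(e,e')$, as follows:
\[
+\ \mapsto\ (+,+),\qquad\quad -\ \mapsto\ (-,-),\qquad\quad 0\ \mapsto\ (0,-),\ (+,-),\text{ or }(+,0).
\]
In the extension, every element other than $g$ is again free.
\end{lem}

\begin{proof}
Let $X$ be an affine covector of $\mathcal N$, and let $s\in\{+,-\}$.
We claim that $(X,s)$ is a covector of the extension if and only if some cocircuit $Y\le X$ has $\lambda(Y)=s$.
One direction follows by decomposing $(X,s)$ into conforming cocircuits.
For the other, compose $(Y,s)$ with any covector of the extension lying over $X$.

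Some cocircuit $Y\le X$ has $Y_g=+$, and then $\lambda(Y)\neq0$.
So at least one of $(X,+)$ and $(X,-)$ is a covector.
Moreover, $(X,0)$ is a covector if and only if both are.
This follows from elimination in one direction, and from $(X,0)\circ\bigl(-(X,s)\bigr)=(X,-s)$ in the other.

If $X_e\ne+$, then no cocircuit $Y\le X$ has $\lambda(Y)=+$, so only $(X,-)$ occurs.
If $X_e=+$, then $(X,+)$ occurs, and $(X,-)$ occurs if and only if some cocircuit $Y\le X$ has $Y_e=0$ and $Y_g=+$.
Let $X^0$ and $X^{\ominus}$ be the results of changing $X_e$ to $0$ and to $-$.
We show that such a $Y$ exists if and only if $X^0$ is a covector.
If $X^0$ is a covector, take any cocircuit $Y\le X^0$ with $Y_g=+$.
Conversely, given $Y$, use freeness to change $Y_e$ to $-$, and compose the result with $X$.
This gives $X^\ominus$, and eliminating $e$ between $X$ and $X^\ominus$ gives $X^0$.

This proves the stated description.
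Freeness of each element in the extension can be read off from it.
\end{proof}

For $x\in\R^E$ and $c>0$, let $\langle x\rangle_c$ be the sign vector whose entry at $e$ is $\sign(x_e)$ if $|x_e|>c$, and $0$ otherwise.
Define
\[
\Omega=\{x\in\R^E\mid\langle x\rangle_2\in\cA\}.
\]

\begin{prop}\label{prop:thick}
There is an oriented matroid $\widehat\cM$ of rank $d+1$, whose elements are $g$ and $e_j,\bar e_j$ for $e\in E$ and $j\in\{-2,-1,0,1,2\}$, with the following property.
Its affine covectors are exactly the sign vectors $\widehat x$ for $x\in\Omega$, where
\[
\widehat x_g=+,\qquad \widehat x_{e_j}=\sign(x_e-j),\qquad \widehat x_{\bar e_j}=\sign(j-x_e).
\]
\end{prop}

\begin{proof}
For each $e\in E$ in turn, rename $e$ as $e_{-2}$.
Apply Lemma \ref{lem:double} four times, each time to the most recent copy, to obtain $e_{-1},e_0,e_1,e_2$.
This replaces $+$ by five plus signs, $-$ by five minus signs, and $0$ by any of the nine patterns $(\sign(t-j))_j$ with $t\in[-2,2]$.
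Finally, add an antiparallel copy $\bar e_j$ of each $e_j$.
\end{proof}

\subsection{The cover and its nerve}
For $e\in E$, $s\in\{+,-\}$, and $X\in\cA$, define the \emph{half-slabs} and \emph{boxes}
\begin{align*}
A_e^s&=\{x\in\Omega\mid 0<s\,x_e<2\},\\
D_X&=\{x\in\Omega\mid |x_e|<1\text{ whenever }X_e=0,\text{ and }X_e\,x_e>1\text{ whenever }X_e\ne0\}.
\end{align*}
Let $K(\cM,g)$ be the nerve of this family.

\begin{prop}\label{prop:link}
The complex $K(\cM,g)$ is a missing link of a minor of $\Lp\widehat\cM$, and it has dimension at most $d$.
\end{prop}

\begin{proof}
We first check that the family covers $\Omega$.
Let $x\in\Omega$.
If $|x_e|=1$ for some $e$, then $x$ lies in a half-slab.
Otherwise, put $X=\langle x\rangle_1$.
This is obtained from $\langle x\rangle_2$ by replacing some zeros with signs, so $X\in\cA$ by (U2), and $x\in D_X$.

Each half-slab and each box is cut out of $\Omega$ by strict inequalities of the form $x_e>j$ or $x_e<j$.
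By Proposition \ref{prop:thick}, it therefore has the form $\{x\in\Omega\mid\sigma\subseteq\widehat x^{\,+}\}$ for a set $\sigma$ of elements of $\widehat\cM$ containing $g$.
Take the trunks of these sets $\sigma$ in $\Lp\widehat\cM$, together with the trunk of $\{g\}$, which we label $0$.
Let $\cC$ be the image of the morphism they define.
Non-affine covectors are sent to $\varnothing$.
An affine covector $\widehat x$ is sent to the codeword consisting of $0$ and the labels of the sets containing $x$.
Since the family covers $\Omega$, the face $\{0\}$ is not a codeword, and its link is $K(\cM,g)$.

Finally, distinct boxes are disjoint, and so are $A_e^+$ and $A_e^-$.
If $x\in A_e^s$, then $e$ is a zero of $\langle x\rangle_2$.
By (U1), a point thus lies in at most $d$ half-slabs and one box.
\end{proof}

A \emph{vertex} is a member of $\cA$ with $d$ zeros, and an \emph{edge} is one with $d-1$ zeros.
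An edge is \emph{bounded} if both cocircuits conforming to it are affine.
An \emph{orthant} is a pair $(v,\eps)$, where $v$ is a vertex with zero set $B$ and $\eps\in\{+,-\}^B$.
Its \emph{edges} are the $d$ covectors obtained from $v$ by replacing a single zero $e\in B$ with $\eps_e$.
The next lemma is the familiar link between mutation-free elements and corners \cite{hall,km}.

\begin{lem}\label{lem:orthant}
If $g$ is mutation-free, then every orthant has a bounded edge.
\end{lem}

\begin{proof}
Suppose no edge of $(v,\eps)$ is bounded, and let $B$ be the zero set of $v$.
For $e\in B$, let $w^e$ be the cocircuit other than $v$ which conforms to the edge obtained by filling in $e$.
It is not affine, so its zero set is $(B\setminus\{e\})\cup\{g\}$.
The cocircuits $v$ and $w^e$, for $e\in B$, all conform to the tope obtained from $v$ by filling in $\eps$.
Hence $B\cup\{g\}$ is a mutation.
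\end{proof}

\begin{prop}\label{prop:core}
If $g$ is mutation-free, then $K(\cM,g)$ has dimension $d$, and no subdivision of it is collapsible.
\end{prop}

\begin{proof}
Let $(v,\eps)$ be an orthant, and let $B$ be the zero set of $v$.
Let $X$ be either $v$ itself or a bounded edge of this orthant.
Set
\[
F(X,\eps)=\{D_X\}\cup\{A_e^{\eps_e}\mid e\in B\}.
\]
This is a $d$-face of $K(\cM,g)$.
Indeed, define $x\in\R^E$ by
\[
x_e=\begin{cases}
3v_e&\text{if }e\notin B,\\
\tfrac32\eps_e&\text{if }e\in B\text{ and }X_e\neq0,\\
\tfrac12\eps_e&\text{if }e\in B\text{ and }X_e=0.
\end{cases}
\]
Then $\langle x\rangle_2=v$, so $x\in\Omega$, and $x$ lies in all $d+1$ sets of $F(X,\eps)$.

Let $\cF$ be the family of all such faces.
We verify the hypothesis of Lemma \ref{lem:core}.
There are three ways to delete one set from $F(X,\eps)$, and in each case we find a second member of $\cF$ containing the remaining $d$ sets.

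\medskip
\noindent\textbf{Case 1:} We delete $D_X$.
If $X$ is an edge, take $F(v,\eps)$.
If $X=v$, take $F(X',\eps)$, where $X'$ is a bounded edge of $(v,\eps)$.
Such an edge exists by Lemma \ref{lem:orthant}.

\medskip
\noindent\textbf{Case 2:} We delete $A_e^{\eps_e}$, where $X_e=0$.
Let $\eps'$ be $\eps$ with its entry at $e$ reversed.
Then $X$ is either $v$ or a bounded edge of $(v,\eps')$, and we take $F(X,\eps')$.

\medskip
\noindent\textbf{Case 3:} We delete $A_e^{\eps_e}$, where $X_e\neq0$.
Then $X$ is a bounded edge with zero set $B\setminus\{e\}$.
Let $v'\ne v$ be the other vertex conforming to $X$.
Its zero set is $(B\setminus\{e\})\cup\{f\}$ for some $f\notin B$.
Let $\eps'$ agree with $\eps$ on $B\setminus\{e\}$, and put $\eps'_f=X_f$.
Then $X$ is a bounded edge of the orthant $(v',\eps')$, and we take $F(X,\eps')$.

\medskip
By Proposition \ref{prop:link}, the dimension is exactly $d$, so Lemma \ref{lem:core} applies.
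\end{proof}

\begin{introtheorem}
Let $\cM$ be a uniform oriented matroid of rank $d+1\ge2$ with a mutation-free element $g$.
Then some minor of $\Lp\widehat\cM$ has a $d$-dimensional missing link which is contractible, but has no collapsible subdivision.
In particular, this happens in rank four.
\end{introtheorem}

\begin{proof}
By Propositions \ref{prop:link} and \ref{prop:core}, the complex $K(\cM,g)$ is a $d$-dimensional missing link with no collapsible subdivision.
Missing links of minors of oriented matroid codes are contractible \cite[Section 3]{klr}; see also Proposition \ref{prop:split} below.
Theorem \ref{thm:rg} supplies an example with $d=3$.
\end{proof}

\begin{cor}
The class of codes whose missing links are all collapsible is not closed under taking minors.
\end{cor}

\begin{proof}
The code $\Lp\widehat\cM$ belongs to this class by Theorem \ref{thm:nonevasive}, while one of its minors does not.
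\end{proof}

\begin{rmk}
If $\cM$ is representable, then so is $\widehat\cM$, since the new elements can be realized by nearby parallel hyperplanes.
The minor above is then convex, so $K(\cM,g)$ is collapsible by \cite[Theorem 5.10]{cfs}.
Thus $g$ lies in a mutation.
In this way, the collapsibility obstruction for neural codes recovers, for uniform arrangements, Shannon's theorem that every hyperplane bounds a simplicial cell \cite{shannon}.
\end{rmk}

\section{The dunce hat is not a missing link}\label{sec:dunce}

Having seen that missing links below oriented matroids need not be collapsible, we now show that they cannot be arbitrary contractible complexes.
A \emph{fiber} of $\cM$ is a nonempty set of the form $\{X\in\cL\mid X_a=s_a\text{ for all }a\in A\}$, where $A\subseteq E$ and $s\in\{+,0,-\}^A$.
Nonempty polytopes are fibers.

\begin{prop}\label{prop:split}
Let $P$ be a fiber covered by polytopes $U_1,\dots,U_n$, and let $N$ be the nerve of the sets $U_i\cap P$.
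Then $N$ is contractible.
Moreover, $N$ is either a simplex or the union of two proper contractible subcomplexes.
\end{prop}

\begin{proof}
We induct on the number of coordinates which are not constant on $P$.
If there are none, then $P$ is a single covector and $N$ is a nonempty simplex.

Otherwise, let $e$ be such a coordinate.
If $X,Y\in P$ have $X_e=0\ne Y_e$, then $X\circ(-Y)\in P$ has entry $-Y_e$ at $e$.
So both signs occur at $e$, and by elimination so does $0$.
Thus $P_e^+$, $P_e^0$, and $P_e^-$ are fibers.
Let $N^+$, $N^0$, and $N^-$ be their nerves, which are contractible by induction.

If $X\in P_e^0$ and $Y\in P_e^\pm$, then $X\circ Y\in P_e^\pm$ lies in every polytope containing $X$.
Hence $N^0\subseteq N^+\cap N^-$, and $N=N^+\cup N^-$.
If $X\in P_e^+$ and $Y\in P_e^-$, then eliminating $e$ gives a member of $P_e^0$ which lies in every polytope containing both $X$ and $Y$.
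Hence $N^0=N^+\cap N^-$, and so $N$ is contractible.

If $N^+$ and $N^-$ are both proper, we are done.
If not, then $N$ equals one of them, and the last assertion follows by induction.
\end{proof}

The \emph{dunce hat} is the contractible space obtained from a disk by identifying its boundary according to the word $aaa^{-1}$.
The following fact is, to our knowledge, due to Ancel and Sparks \cite{as}.
We include a proof for completeness.

\begin{lem}\label{lem:dunce}
A triangulation $D$ of the dunce hat is not the union of two proper contractible subcomplexes.
\end{lem}

\begin{proof}
Suppose $D=K_1\cup K_2$ is such a union.
Say that an edge or triangle has \emph{type $i$} if it is not in $K_i$.
No simplex has both types, a triangle containing an edge of type $i$ has type $i$, and there are triangles of both types.

Cut $D$ along the circle $a$ to obtain a disk, and orient the triangles coherently.
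The space $H^2(D,K_i;\Q)$ is spanned by the triangles of type $i$, with one relation for each edge of type $i$.
An interior edge gives a relation $t=t'$ between the two triangles beside it.
An edge of $a$ gives a relation $t_1+t_2-t_3=0$ among the triangles along its three copies.
Since $D$ and $K_i$ are contractible, this space is zero.
So the relations cannot all have the form $t=t'$, and $a$ has edges of both types.

List the typed edges of $a$ in order, starting from the base point, and group them into maximal runs of equal type.
There are $m\ge2$ runs, and the boundary of the disk carries $3m$ copies of runs.
In $H^2(D,K_1;\Q)\oplus H^2(D,K_2;\Q)$, impose the further relations $t=t'$ whenever $t$ and $t'$ lie along typed edges of the same copy of a run.
The relations of the form $t=t'$ now divide the typed triangles into classes, and only one further relation remains for each run.
As the quotient is zero, there are at most $m$ classes.

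The classes partition the $3m$ copies of runs.
Each class is connected through its own triangles, typed interior edges, and boundary arcs spanned by its copies of runs.
These connected subsets of the disk are disjoint for different classes, so the partition is non-crossing.
In a non-crossing partition of a cycle into $b$ blocks, at most $2(b-1)$ consecutive pairs lie in different blocks.
To see this, repeatedly delete a block which is an interval; each deletion lowers the count by at most two.
In our cycle, at least $3(m-1)$ consecutive pairs have different types.
Therefore $3(m-1)\le2(m-1)$, which contradicts $m\ge2$.
\end{proof}

\begin{introtheorem}
Every missing link of a minor of $\Lp\cM$ is either a simplex or the union of two proper contractible subcomplexes.
In particular, it is not a triangulation of the dunce hat.
\end{introtheorem}

\begin{proof}
Combine Proposition \ref{prop:minors}, Proposition \ref{prop:split}, and Lemma \ref{lem:dunce}.
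\end{proof}

Let $D$ be a triangulated dunce hat, and let $\cD$ consist of all faces of the cone over $D$ except for the apex.
The only missing link of $\cD$ is $D$, so $\cD$ is a good cover code \cite[Theorem 3.13]{cfs}.
By Theorem \ref{thm:dunce}, it lies below no oriented matroid.
Unlike the sunflower codes treated in \cite{klr}, it is excluded by the homeomorphism type of a single link.

\section{Open questions}\label{sec:questions}

\subsection{Which links occur?}
The proof of Proposition \ref{prop:split} gives more than we used.
Consider the smallest class of complexes which contains the nonempty simplices, and which contains $N^+\cup N^-$ whenever it contains $N^+$, $N^-$, and $N^+\cap N^-$.
Every missing link below an oriented matroid belongs to this class.

\begin{question}
Does every complex in this class have a subdivision which is a missing link below an oriented matroid?
\end{question}

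The link in Theorem \ref{thm:main} is three-dimensional, and it branches along many of its triangles.

\begin{question}
Can a non-collapsible missing link below an oriented matroid be two-dimensional? Can it be a triangulated ball?
\end{question}

\subsection{What does collapsibility detect?}
By Theorem \ref{thm:main}, a mutation-free element always leads to a non-collapsible link after thickening.
We do not know whether other kinds of non-representability are visible in this way.

\begin{question}
For which oriented matroids $\cM$ do all minors of $\Lp\cM$ have collapsible missing links?
Is this the case for all Euclidean oriented matroids?
\end{question}

\end{document}
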